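\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\textwidth20mm \advance\hoffset-10mm
\advance\textheight20mm \advance\voffset-10mm
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{conj}{Conjecture}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cD{\mathcal{D}}
\newcommand\cV{\mathcal{V}}
\newcommand\cN{\mathcal{N}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\dist{\operatorname{dist}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Sharp Hausdorff--Young inequality for the Dunkl transform]
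{Sharp Hausdorff--Young inequality\\ for the Dunkl transform with large multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the Hausdorff--Young inequality for the Dunkl
transform $\cF_k$, with no symmetry assumption on the function. Let $1<p<2$ and
$q=p'$. For the group $\Z_2^d$ with multiplicities above a threshold depending
only on $p$, we prove that
\[
\|\cF_k\|_{L^p\to L^q}=\bigl(p^{1/p}/q^{1/q}\bigr)^{d/2+\<k\>}
\]
and find all extremal functions. For every irreducible root system and every
positive multiplicity, we prove the same inequality near the Gaussians, with a
remainder. In contrast with the Fourier transform, the optimal remainder is of
the fourth order. We also obtain a sharp uncertainty principle for R\'enyi
entropies.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper
\[
1<p<2,\qquad q=\frac{p}{p-1},\qquad A_p=\bigl(p^{1/p}/q^{1/q}\bigr)^{1/2}.
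\]
With respect to the measure $(2\pi)^{-d/2}dx$, the Fourier transform maps
$L^p(\R^d)$ to $L^q(\R^d)$ with norm $A_p^d$. This is due to K.~I.~Babenko
\cite{Bab61} for even integers $q$ and to W.~Beckner \cite{Bec75} in general.
E.~H.~Lieb \cite{Lie90} showed that only Gaussians are extremal, and M.~Christ
\cite{Chr14} added a remainder, quadratic in the distance to the Gaussians.

Let $R\subset\R^d$ be a root system with $|\alpha|^2=2$ for all $\alpha\in R$.
Let $R_+$ be a positive subsystem, $G$ the group generated by the reflections
$\sigma_\alpha$, and $k\colon R\to\R_+$ a $G$-invariant function. We write
\[
\<k\>=\sum_{\alpha\in R_+}k(\alpha),\qquad N=d+2\<k\>,\qquad
d\mu_k(x)=c_k\prod_{\alpha\in R_+}|\<\alpha,x\>|^{2k(\alpha)}\,dx,
\]
where $c_k$ is fixed by $\int e^{-|x|^2/2}\,d\mu_k=1$. The Dunkl operators are
\[
D_jf(x)=\partial_jf(x)+\sum_{\alpha\in R_+}k(\alpha)\alpha_j\,
\frac{f(x)-f(\sigma_\alpha x)}{\<\alpha,x\>},
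\]
and $\Delta_k=\sum_jD_j^2$. If $E_k$ denotes the Dunkl kernel, the Dunkl
transform \cite{Dun92,Ros02} is
\[
\cF_k(F)(y)=\int_{\R^d}F(x)E_k(x,-iy)\,d\mu_k(x).
\]
It is the case $a=2$ of the transform $\cF_{k,a}$ of S.~Ben Sa\"{\i}d,
T.~Kobayashi, and B.~{\O}rsted \cite{BenKobOrs12}.

Since $\cF_k$ is unitary in $L^2(\R^d,d\mu_k)$ and $|E_k(x,-iy)|\le1$, the
Hausdorff--Young inequality holds with constant $1$. The function
$e^{-|x|^2/2}$ shows that the best constant is at least $A_p^N$. Thus the
analogue of the Babenko--Beckner theorem would be
\begin{equation}\label{HY}
\|\cF_k(F)\|_{q,d\mu_k}\le A_p^N\,\|F\|_{p,d\mu_k},\qquad F\in L^p(\R^d,d\mu_k).
\end{equation}
Our aim is to prove \eqref{HY} for $G=\Z_2^d$ with large multiplicities, and
near the Gaussians for general root systems. For $F\ne0$ put
\[
\dist(F)=\inf_{C\in\C,\ c>0}\
\frac{\|F-Ce^{-c|x|^2}\|_{p,d\mu_k}}{\|F\|_{p,d\mu_k}}.
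\]
This quantity vanishes only for $F=Ce^{-c|x|^2}$, because normalized Gaussians
tend weakly to zero as $c\to0$ or $c\to\infty$.

\begin{theorem}\label{thm-1}
For every $1<p<2$ there is $k_0=k_0(p)$ with the following property. Let
$G=\Z_2^d$, $d\ge1$, with multiplicities $k_1,\dots,k_d\ge k_0$. Then
\eqref{HY} holds, with equality if and only if
$F(x)=C\exp(-\sum_jc_jx_j^2)$, $C\in\C$, $c_j>0$. Moreover, for $d=1$,
\begin{equation}\label{HY+}
\|\cF_k(F)\|_{q,d\mu_k}\le A_p^N\bigl(1-c\dist(F)^4\bigr)\|F\|_{p,d\mu_k},
\end{equation}
where $c>0$ depends only on $p$.
\end{theorem}

\begin{theorem}\label{thm-2}
Let $R$ be an irreducible root system spanning $\R^d$, and let $k(\alpha)>0$
for all $\alpha\in R$. For every $1<p<2$ there are $\delta,c>0$ such that
\eqref{HY+} holds whenever $\dist(F)<\delta$. The exponent $4$ cannot be
lowered.
\end{theorem}

The threshold $k_0(p)$ comes from a compactness argument and is not explicit.
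We do not prove \eqref{HY} for all $k$; see Section~\ref{last}.

D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov \cite{GIT16} found the best
constants in the $L^2$ Pitt inequality and in the logarithmic uncertainty
principle for $\cF_{k,a}$. In \cite{GIT16,GIT23} they also studied when the
kernel of $\cF_{k,a}$ is bounded by~$1$, which gives the Hausdorff--Young
inequality with constant~$1$. T.~R.~Johansen \cite{Joh15} obtained
Hausdorff--Young and entropic inequalities for $\cF_{k,a}$ by interpolation and
drew attention to the problem of sharp constants. Inequalities of Babenko type
were considered by A.~Fitouhi \cite{Fit87} for the Hankel transform and by
F.~Bouzeffour \cite{Bou15} for the Dunkl transform. To our knowledge, when $q$
is not an even integer, the norm of $\cF_k$ on the whole of $L^p$ was not known
for any $k\not\equiv0$.

The proofs of Beckner and Lieb use translations or rotations, and so does the
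recent flow method of H.~Qiu and X.~Xiong \cite{QiuXio26}. These symmetries are
absent in the Dunkl setting. Nor can one treat the spherical harmonics one at a
time, as in \cite{GIT16}. The difficulty is already visible at the Gaussian.
The second variation vanishes in the directions that would be translations,
modulations, and linear changes of variables if $k$ were zero. We compute the
fourth variation in these directions exactly and find that it is positive.

The paper has the following plan. In Section~\ref{gauss-sec} we rewrite
\eqref{HY} in terms of a Gaussian measure and compute the second variation.
Section~\ref{four-sec} treats the fourth variation by means of an identity of
Kazdan--Warner type, cf.\ \cite{KazWar74}. In Section~\ref{loc-sec} we prove
Theorem~\ref{thm-2} and keep track of the constants.

Section~\ref{glob-sec} contains the proof of Theorem~\ref{thm-1}. We show that,
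as $k\to\infty$, the Dunkl transform on the line converges in operator norm to
the tensor product of a heat operator and Beckner's two-point operator. Hence
almost extremal functions lie in the neighbourhood covered by
Section~\ref{loc-sec}. Uncertainty inequalities are derived in
Section~\ref{unc-sec}, and Section~\ref{last} discusses what remains open.

\section{$\cF_k$-transform and the Gaussian measure}\label{gauss-sec}

In Sections~\ref{gauss-sec}--\ref{loc-sec} we assume that $k>0$. Let
$d\gamma=e^{-|x|^2/2}d\mu_k$. We write $\E$ for the integral with respect to
this probability measure and, in these three sections, $\|\cdot\|_s$ for the
norm in $L^s(d\gamma)$.

We use the following standard facts \cite{Dun92,Ros02}. Let $\cV_j$ be the
space of all $e^{-\Delta_k/2}P$, where $P$ is a complex homogeneous polynomial
of degree $j$. Then $L^2(d\gamma)$ is the orthogonal sum of the $\cV_j$, and
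for every polynomial $f$,
\begin{equation}\label{mac}
\int_{\R^d}f(x)E_k(x,y)\,d\gamma(x)=e^{(y_1^2+\dots+y_d^2)/2}\,
(e^{\Delta_k/2}f)(y),\qquad y\in\C^d.
\end{equation}
On the Schwartz space,
\begin{equation}\label{intertw}
\cF_kD_j=iy_j\cF_k,\qquad \cF_kx_j=iD_j\cF_k.
\end{equation}
The space $\cV_1$ consists of linear forms, and $\cV_2$ of quadratic forms with
their means subtracted. The projection $P_j$ onto $\cV_j$ extends continuously
to $L^p(d\gamma)$. Put
\[
\Phi(x)=e^{-|x|^2/(2p)},\qquad \lambda=\sqrt{pq},\qquad \theta=p-1,\qquad
z=-i\sqrt\theta,
\]
and define an operator $T$ on $L^p(d\gamma)$ by
\begin{equation}\label{T-def}
\cF_k(f\Phi)(x/\lambda)=p^{N/2}\,Tf(x)\,e^{-|x|^2/(2q)}.
\end{equation}

\begin{lemma}\label{lem-T}
For $f\in L^p(d\gamma)$ we have $P_jTf=z^jP_jf$ and
\[
\|f\Phi\|_{p,d\mu_k}=\|f\|_p,\qquad \|\cF_k(f\Phi)\|_{q,d\mu_k}=A_p^N\|Tf\|_q.
\]
\end{lemma}

\begin{proof}
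The norm identities follow by a dilation. In particular, $T\colon L^p\to L^q$
is bounded. Let $f=e^{-\Delta_k/2}P\in\cV_j$. Replacing $x$ by $\sqrt p\,x$ and
using \eqref{mac}, we get
\[
\cF_k(f\Phi)(y)=p^{N/2}e^{-p|y|^2/2}\,(e^{\theta\Delta_k/2}P)(-ipy).
\]
Since $-ip/\lambda=z$ and $z^2=-\theta$, this gives
$Tf(x)=(e^{\theta\Delta_k/2}P)(zx)=z^jf(x)$. Polynomials are dense in $L^p$,
and the lemma follows.
\end{proof}

Thus \eqref{HY} says that the deficit
\[
\cD(f)=\ln\|f\|_p-\ln\|Tf\|_q
\]
is nonnegative, and the Gaussian $\Phi$ corresponds to $f=1$.

Regard $\C$ as $\R^2$, and let $\Psi_{s,m}(\zeta)$ be the term of degree $m$ in
the Taylor series of $|1+\zeta|^s/s$ at $\zeta=0$. Then
$\Psi_{s,1}=\Re\zeta$ and $2\Psi_{s,2}=(s-1)(\Re\zeta)^2+(\Im\zeta)^2$. Put
$Q_s(\phi)=\E\Psi_{s,2}(\phi)$. If $\phi$ is a polynomial with $\E\phi=0$, the
formal expansion of the deficit is
$\cD(1+t\phi)=\sum_{m\ge2}t^m\cD_m(\phi)$, where
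\begin{align*}
\cD_2(\phi)&=Q_p(\phi)-Q_q(T\phi),\qquad
\cD_3(\phi)=\E\Psi_{p,3}(\phi)-\E\Psi_{q,3}(T\phi),\\
\cD_4(\phi)&=\E\Psi_{p,4}(\phi)-\E\Psi_{q,4}(T\phi)
-\frac p2\,Q_p(\phi)^2+\frac q2\,Q_q(T\phi)^2.
\end{align*}

From now on orthogonality refers to the real scalar product $\Re\E f\bar g$.
Let $\cV_j^{\R}$ be the set of real elements of $\cV_j$, and put
\[
\cN=\cV_1\oplus\cV_2^{\R},\qquad
\cM=i\cV_2^{\R}\oplus\cV_3\oplus\cV_4\oplus\cdots.
\]

\begin{lemma}\label{lem-2}
If $u\in\cN$ and $r\in\cM$, then
$\cD_2(u+r)=\cD_2(r)\ge\frac12\theta(1-\theta^2)\|r\|_2^2$.
\end{lemma}

\begin{proof}
The spaces $\cV_j^{\R}$ and $i\cV_j^{\R}$ are mutually orthogonal for both
forms $Q_p(\phi)$ and $Q_q(T\phi)$. Since $q-1=1/\theta$, the quotient
$Q_q(T\phi)/Q_p(\phi)$ equals $\theta^{j-1}$ on $\cV_j$ for odd $j$. For even
$j$ it equals $\theta^{j-2}$ on $\cV_j^{\R}$ and $\theta^j$ on $i\cV_j^{\R}$.
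So it is $1$ on $\cN$ and at most $\theta^2$ on $\cM$.
\end{proof}

\section{The fourth variation}\label{four-sec}

For $u\in\cN$ let
\[
\ell_u(r)=\E\bigl[\Psi_{p,3}'(u)r\bigr]-\E\bigl[\Psi_{q,3}'(Tu)Tr\bigr]
\]
be the derivative of $\cD_3$ at $u$; primes denote real differentials. The
functional $\ell_u(r)$ depends only on $P_0r,\dots,P_4r$. Hence
$\cD_2+\ell_u$ attains its minimum on $\cM$ at a polynomial $r_u$. Denoting
this minimum plus $\cD_4(u)$ by $\cP(u)$, we have
\begin{equation}\label{square}
\cD_2(r)+\ell_u(r)+\cD_4(u)=\cP(u)+\cD_2(r-r_u),\qquad r\in\cM.
\end{equation}

Every $u\in\cN$ can be written uniquely as
\begin{equation}\label{u-par}
u(x)=-\frac1p\,\<\xi+Cx,x\>-\frac i\lambda\,\<\eta,x\>+\mathrm{const},
\end{equation}
where $\xi,\eta\in\R^d$ and $C$ is a real symmetric matrix. For a root $\alpha$
put
\[
a_1=\tfrac12\<\alpha,\xi\>,\qquad a_2=\tfrac12\<\alpha,\eta\>,\qquad
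a_3=\tfrac12\<C\alpha,x+\sigma_\alpha x\>.
\]

\begin{theorem}\label{thm-4}
For $u\in\cN$ we have $\cD_3(u)=0$ and
\begin{equation}\label{quartic}
\cP(u)=\frac{2-p}{3p^2q}\sum_{\alpha\in R_+}k(\alpha)\,
\E\Bigl[\<\alpha,x\>^2\Bigl(\sum_{i=1}^3a_i^4+6\sum_{i<j}a_i^2a_j^2\Bigr)\Bigr].
\end{equation}
\end{theorem}

The proof is algebraic. By a \emph{series} we mean a formal power series in a
real variable $t$ whose coefficients are polynomials in $x$. If $f=1+O(t)$ is a
series, then so are $\ln f$, $1/f$, and $|f|^s=\exp(s\Re\ln f)$. The operators
$\E$, $T$, $D_j$ act on coefficients.

For an affine vector field $X(x)=\xi+Cx$ and $s>1$ define
\[
L_X=\frac12\sum_j(X_jD_j+D_jX_j),\qquad
L_{X,s}=e^{|x|^2/(2s)}L_Xe^{-|x|^2/(2s)}=L_X-\frac1s\<X,x\>,
\]
and put
\[
X_\alpha=\tfrac12\<\alpha,X(x)+X(\sigma_\alpha x)\>,\qquad
\tau(C)=\tr C+\sum_{\alpha\in R_+}k(\alpha)\<C\alpha,\alpha\>.
\]
We write $w_\alpha=\frac12(w-w\circ\sigma_\alpha)$ for the
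$\sigma_\alpha$-odd part of a scalar function $w$.

\begin{lemma}\label{lem-KW}
For every series $f=1+tw+O(t^2)$,
\begin{multline*}
\frac{\Re\E\bigl[|f|^s(L_{X,s}f)/f\bigr]}{\E|f|^s}
=\Bigl(\frac12-\frac1s\Bigr)\tau(C)\\
+2(s-2)\,t^3\sum_{\alpha\in R_+}k(\alpha)\,
\E\Bigl[\frac{X_\alpha\Re w_\alpha}{\<\alpha,x\>}
\Bigl(\frac{s-1}3(\Re w_\alpha)^2+(\Im w_\alpha)^2\Bigr)\Bigr]+O(t^4).
\end{multline*}
\end{lemma}

\begin{proof}
Since $\<\alpha,X\>=X_\alpha+\frac12\<C\alpha,\alpha\>\<\alpha,x\>$, the
definition of $D_j$ gives
\begin{equation}\label{LX}
L_Xf=\<X,\nabla f\>+\frac{\tau(C)}2\,f+
\sum_{\alpha\in R_+}k(\alpha)X_\alpha\,\frac{f-f\circ\sigma_\alpha}{\<\alpha,x\>}.
\end{equation}
Let $\rho=|f|^s$, so that $s\rho\Re(\<X,\nabla f\>/f)=\<X,\nabla\rho\>$. The
function $1/\<\alpha,x\>$ is $\gamma$-integrable because $k(\alpha)>0$.
Integration by parts yields
\[
\E\bigl[\<X,\nabla\rho\>-\<X,x\>\rho\bigr]
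=-\tau(C)\,\E\rho-2\sum_{\alpha\in R_+}k(\alpha)\,\E\,\frac{X_\alpha\rho}{\<\alpha,x\>}.
\]
Therefore, the numerator in the lemma equals
\[
\Bigl(\frac12-\frac1s\Bigr)\tau(C)\,\E\rho+\sum_{\alpha\in R_+}k(\alpha)\,
\E\,\frac{X_\alpha\Theta}{\<\alpha,x\>},\qquad
\Theta=\rho\Bigl(1-\frac2s-\Re\frac{f\circ\sigma_\alpha}f\Bigr).
\]
As $X_\alpha$ and $\gamma$ are $\sigma_\alpha$-invariant, only the odd part
$\Theta_\alpha$ contributes. Write $\ln f=g+b+i\omega$, where $g$ is
$\sigma_\alpha$-even and $b$, $\omega$ are real and $\sigma_\alpha$-odd. Then
$g=O(t)$, $b+i\omega=tw_\alpha+O(t^2)$, and
\begin{align*}
\Theta_\alpha&=e^{s\Re g}\Bigl(\frac{s-2}s\sinh(sb)-\cos(2\omega)\sinh((s-2)b)\Bigr)\\
&=2(s-2)\,b\Bigl(\frac{s-1}3\,b^2+\omega^2\Bigr)+O(t^4).
\end{align*}
It remains to divide by $\E\rho=1+O(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-4}]
Let $f=1+tu+t^2r_u$ and $g=Tf$. By Lemma~\ref{lem-2} and \eqref{square},
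\begin{equation}\label{Dft}
\cD(f)=t^3\cD_3(u)+t^4\cP(u)+O(t^5).
\end{equation}
The derivative of $\cD$ at $f$ in the direction of a series $\psi$ is
\[
\Lambda(\psi)=\frac{\Re\E[|f|^p\psi/f]}{\E|f|^p}
-\frac{\Re\E[|g|^q(T\psi)/g]}{\E|g|^q}.
\]
It vanishes if $\psi=c(t)f$ with a scalar series $c(t)$. Let $\psi$ be a
polynomial with $\E\psi=0$, and let $\psi_{\cN}$ be its component in $\cN$. By
Lemma~\ref{lem-2} and the minimality of $r_u$,
\begin{equation}\label{Lam}
\Lambda(\psi)=t^2\bigl(\cD_2'(r_u)\psi+\ell_u(\psi)\bigr)+O(t^3)
=t^2\ell_u(\psi_{\cN})+O(t^3).
\end{equation}

With the notation \eqref{u-par}, put $X=\xi+Cx$, $Y=\eta-Cx$, and
\[
L=L_{X,p}-\frac i\lambda\<\eta,x\>,\qquad
\widehat L=L_{Y,q}+\frac i\lambda\<\xi,x\>.
\]
By \eqref{intertw}, the map $F\mapsto\cF_k(F)(\cdot/\lambda)$ takes $D_j$ to
$ix_j/\lambda$ and $x_j$ to $i\lambda D_j$. Hence \eqref{T-def} gives
$TL=\widehat LT$. By \eqref{LX}, $L1=u+\mathrm{const}$, and therefore
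\[
Tu=\widehat L1+\mathrm{const}=-\frac1q\<Y,x\>+\frac i\lambda\<\xi,x\>+\mathrm{const}.
\]
It follows that $X_\alpha=2a_1+a_3$, $Y_\alpha=2a_2-a_3$, and
\[
u_\alpha=-\<\alpha,x\>\Bigl(\frac{a_1+a_3}p+\frac{ia_2}\lambda\Bigr),\qquad
(Tu)_\alpha=-\<\alpha,x\>\Bigl(\frac{a_2-a_3}q-\frac{ia_1}\lambda\Bigr).
\]

We compute $\Lambda(Lf)$ by applying Lemma~\ref{lem-KW} to $(f,X,p)$ and to
$(g,Y,q)$. The imaginary multipliers in $L$ and $\widehat L$ do not contribute.
The constant terms cancel, since
$(\frac12-\frac1p)\tau(C)=(\frac12-\frac1q)\tau(-C)$. Using
$(q-2)/q=(2-p)/p$, we obtain $\Lambda(Lf)=t^3J+O(t^4)$, where
\[
J=\frac{2(2-p)}{p^2q}\sum_{\alpha\in R_+}k(\alpha)\,\E\bigl[\<\alpha,x\>^2W\bigr],
\]
\begin{align*}
W&=(2a_1+a_3)(a_1+a_3)\bigl(\tfrac13(a_1+a_3)^2+a_2^2\bigr)\\
&\quad+(2a_2-a_3)(a_2-a_3)\bigl(\tfrac13(a_2-a_3)^2+a_1^2\bigr).
\end{align*}
The map $x\mapsto-\sigma_\alpha x$ preserves $\gamma$ and $\<\alpha,x\>$ and
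changes the sign of $a_3$. So odd powers of $a_3$ may be dropped, and $W$
becomes $\frac23\sum_ia_i^4+4\sum_{i<j}a_i^2a_j^2$. Thus $J/4$ is the
right-hand side of \eqref{quartic}.

On the other hand, $Lf=(\E Lf)f+u+t\psi$, where the coefficients of the series
$\psi$ have mean zero. Hence
\begin{equation}\label{two-ways}
\Lambda(u)+t\Lambda(\psi)=t^3J+O(t^4).
\end{equation}
By \eqref{Lam}, the coefficient of $t^2$ on the left is
$\ell_u(u)=3\cD_3(u)$. So $\cD_3$ vanishes identically on $\cN$, and therefore
so does $\ell_u$. Now \eqref{Lam} shows that $\Lambda(\psi)$ and $\Lambda(r_u)$
are $O(t^3)$. By \eqref{two-ways},
\[
\frac d{dt}\cD(f)=\Lambda(u)+2t\Lambda(r_u)=t^3J+O(t^4).
\]
Comparing this with \eqref{Dft}, we get $4\cP(u)=J$.
\end{proof}

\section{Hausdorff--Young inequality near the Gaussians}\label{loc-sec}

Let $h=(|x|^2-N)/\sqrt{2N}$. This is the unit vector of $\cN$ corresponding to
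dilations. In Section~\ref{glob-sec} we shall need a neighbourhood of the
Gaussians that does not shrink as $k\to\infty$, so we prove the local result in
the following form.

\begin{theorem}\label{thm-5}
Suppose that for some $K\ge1$
\begin{align*}
&1)\quad \|Tf\|_q\le K\|f\|_p\quad\text{for all $f\in L^p(d\gamma)$},\\
&2)\quad \|v\|_{q(q+5)}\le K\|v\|_2\quad\text{for all polynomials $v$ of degree at most $2$},\\
&3)\quad \|u\|_2^4\le K\cP(u)\quad\text{for all $u\in\cN$ orthogonal to $h$}.
\end{align*}
Then there are $\delta,c>0$, depending only on $p$ and $K$, such that
\eqref{HY+} holds whenever $\dist(F)<\delta$.
\end{theorem}

\begin{proof}
All constants below depend only on $p$ and $K$. The symbol $o(\cdot)$ refers to
$\delta\to0$ and is uniform in the same sense.

\medbreak
\underline{Normalization}. Inequality \eqref{HY+} is invariant under
multiplication by constants and under the isometries
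$F_\vartheta(x)=e^{N\vartheta/p}F(e^\vartheta x)$ of $L^p(d\mu_k)$. So we may
assume that $\|F-\Phi\|_{p,d\mu_k}\le2\delta$. The generator of these
isometries takes $\Phi$ to $-p^{-1}\sqrt{2N}\,h\Phi$. Hence
$f_\vartheta=F_\vartheta/\Phi$ satisfies
\[
\|f_\vartheta-1\|_p\le2\delta+\sqrt{2N}\,|\vartheta|.
\]
Let $|\vartheta|\le\vartheta_0=\sqrt{\delta/N}$, and consider the continuous
function $\chi(\vartheta)=\Re(\E f_\vartheta h/\E f_\vartheta)$. If $F=\Phi$,
it equals
\[
\sqrt{N/2}\,\bigl((e^{2\vartheta}/p+1/q)^{-1}-1\bigr).
\]
At $\pm\vartheta_0$ this has opposite signs and modulus at least
$c\sqrt\delta$. Passing from $\Phi$ to $F$ changes $\chi$ by $O(\delta)$, since
$\|h\|_q\le K$. Thus $\chi$ has a zero in $[-\vartheta_0,\vartheta_0]$. After a
dilation and a multiplication by a constant,
\[
F=(1+\phi)\Phi,\qquad \E\phi=0,\qquad \Re\E\phi h=0,\qquad \|\phi\|_p=o(1).
\]
As $\|1+\phi\|_p\ge1$, we have $\dist(F)\le\|\phi\|_p$. By Lemma~\ref{lem-T},
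it suffices to prove that $\cD(1+\phi)\ge c\|\phi\|_p^4$.

Let $\Pi$ be the orthogonal projection onto $\cV_0\oplus\cN$. By condition~2)
and duality, $\|\Pi\psi\|_2\le K\|\psi\|_p$. Put
\[
u=\Pi\phi,\qquad r=\phi-u,\qquad \epsilon=\|u\|_2^2+\|r\|_p=o(1).
\]
Then $u\in\cN$, $u\perp h$, $\Pi r=\Pi Tr=0$, and $\|\phi\|_p\le2\sqrt\epsilon$.
We shall show that $\cD(1+\phi)\ge c\epsilon^2$.

\medbreak
\underline{Expansion}. Let $(s,v,w)$ be either $(p,u,r)$ or $(q,Tu,Tr)$. In
both cases $v\in\cN$, $\|v\|_2\le\sqrt\epsilon$, $\|w\|_s\le K\epsilon$, and
$\Pi w=0$. Put $\Psi_s(\zeta)=|1+\zeta|^s/s$ and
\[
B_s=\Psi_s(v+w)-\Psi_s(v)-\Psi_s'(v)w=\int_0^1(1-t)\,\Psi_s''(v+tw)(w,w)\,dt\ge0.
\]
The function $\Psi_s$ differs from its Taylor polynomial of degree $4$ by
$O(|\zeta|^5+|\zeta|^{q+5})$. Its differential differs from the Taylor
polynomial of degree $2$ by $O(|\zeta|^3+|\zeta|^{q+3})$. Also $\E v=\E w=0$
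and $\E[\Psi_{s,2}'(v)w]=0$, because $\Re v$ and $i\Im v$ belong to $\cN$.
Condition~2) and H\"older's inequality give
\begin{equation}\label{expan}
\E\Psi_s(v+w)=\frac1s+\sum_{m=2}^4\E\Psi_{s,m}(v)+\E[\Psi_{s,3}'(v)w]+\E B_s
+O(\epsilon^{5/2}).
\end{equation}
Since $|\Psi_q''(\zeta)-\Psi_q''(0)|\le C(|\zeta|^{\min(1,q-2)}+|\zeta|^{q-2})$,
H\"older's inequality also gives
\[
\E B_q=Q_q(Tr)+o(\epsilon^2).
\]

Now take logarithms in \eqref{expan} and use $\cD_2(u)=\cD_3(u)=0$. For any
$\beta=O(\epsilon^2)$ with $0\le\beta\le\E B_p$, we get
\begin{equation}\label{lower}
\cD(1+\phi)\ge\beta-Q_q(Tr)+\ell_u(r)+\cD_4(u)-o(\epsilon^2).
\end{equation}
By conditions~1) and~2),
\begin{equation}\label{ell}
|\ell_u(\psi)|\le C\|u\|_2^2\|\psi\|_p,\qquad
Q_q(Tr)+|\ell_u(r)|+|\cD_4(u)|\le C_0\epsilon^2.
\end{equation}
If $\E B_p\ge(C_0+1)\epsilon^2$, we take $\beta=(C_0+1)\epsilon^2$ and are
done. So we may assume that $\E B_p<(C_0+1)\epsilon^2$ and take $\beta=\E B_p$.

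\medbreak
\underline{Large values of $r$}. As in \cite{Chr14}, we separate small and
large values of the perturbation. Let $\varkappa=\epsilon^{1/4}$ and
\[
E=\{|u|\le\varkappa,\ |r|\le\varkappa\},\qquad r_1=r1_E,\qquad r_2=r-r_1,\qquad
\Omega=1+|u|+|r|.
\]
The integral formula for $B_p$ shows that
$B_p\ge(1-C\varkappa)\Psi_{p,2}(r)$ on $E$ and that
$B_p\ge\frac12\theta|r|^2\Omega^{p-2}$ everywhere. The first bound gives
\[
\beta\ge(1-C\varkappa)Q_p(r_1),\qquad \|r_1\|_2=O(\epsilon).
\]
Outside $E$ we have $\Omega\le2(|u|+|r|)/\varkappa$, so
$\|\Omega1_{E^c}\|_p\le4\varkappa$. By H\"older's inequality and the second
bound,
\[
\|r_2\|_p^2\le\E\bigl[|r_2|^2\Omega^{p-2}\bigr]\,\|\Omega1_{E^c}\|_p^{2-p}
\le C\varkappa^{2-p}\beta=o(\epsilon^2).
\]

Put $\tilde r=r_1-\Pi r_1\in\cM$. Since $\Pi r_1=-\Pi r_2$, both
$\|r_1-\tilde r\|_2$ and $\|r-\tilde r\|_p$ are $o(\epsilon)$. Hence
\eqref{lower} and \eqref{square} yield
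\begin{align*}
\cD(1+\phi)&\ge\cD_2(\tilde r)+\ell_u(\tilde r)+\cD_4(u)-o(\epsilon^2)\\
&=\cP(u)+\cD_2(\tilde r-r_u)-o(\epsilon^2)
\ge c\bigl(\|u\|_2^4+\|\tilde r-r_u\|_2^2\bigr)-o(\epsilon^2).
\end{align*}
In the last step we used condition~3) and Lemma~\ref{lem-2}. Finally,
$\cD_2(r_u)+\ell_u(r_u)\le0$ and \eqref{ell} imply $\|r_u\|_2\le C\|u\|_2^2$.
Therefore,
\[
\epsilon\le C\|u\|_2^2+\|\tilde r-r_u\|_2+o(\epsilon),
\]
and $\cD(1+\phi)\ge c\epsilon^2$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Condition~1) holds with $K=A_p^{-N}$, and condition~2) concerns a
finite-dimensional space. By \eqref{quartic}, $\cP\ge0$. If $\cP(u)=0$, then
$\xi$ and $\eta$ are orthogonal to all roots, and every root is an eigenvector
of $C$. Since $R$ spans $\R^d$ and is irreducible, $\xi=\eta=0$ and $C$ is
scalar, that is, $u\in\R h$. The form $\cP$ is continuous and homogeneous of
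degree~$4$, so condition~3) holds for some $K$. Theorem~\ref{thm-5} applies.

For $F=(1+tx_1)\Phi$, formula \eqref{expan} with $w=0$ gives
$\cD(1+tx_1)=O(t^4)$. Gaussians are even, while the odd part of $F$ has norm
$|t|\|x_1\|_p$. Thus $c|t|\le\dist(F)\le C|t|$ for small $t$, and the exponent
$4$ is optimal.
\end{proof}

\section{Hausdorff--Young inequality for large multiplicities}\label{glob-sec}

Until the end of the proof of \eqref{HY+}, let $d=1$. Then $N=2k+1$,
$d\mu_k=\mathrm{const}\cdot|x|^{N-1}dx$, and
\[
E_k(x,-iy)=j_{k-1/2}(xy)-\frac{ixy}N\,j_{k+1/2}(xy),\qquad
j_\nu(s)=2^\nu\Gamma(\nu+1)s^{-\nu}J_\nu(s).
\]
Let $Z=\R\times\{\pm1\}$, with Lebesgue measure on the first factor and the
uniform probability measure on the second. We write functions on $Z$ as
$f(t,\varepsilon)=f_0(t)+\varepsilon f_1(t)$. In this section $\|\cdot\|_s$ is
the norm in $L^s(Z)$ or $L^s(\R)$. Change variables by
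\[
x=\varepsilon\sqrt N\,e^{t/\sqrt N},\qquad
y=\varepsilon'\lambda^{-1}\sqrt N\,e^{-t'/\sqrt N}.
\]
With suitable positive constants, the maps
\[
UF(t,\varepsilon)=\mathrm{const}\cdot|x|^{N/p}F(x),\qquad
U'F(t',\varepsilon')=\mathrm{const}\cdot|y|^{N/q}F(y)
\]
are isometries of $L^p(d\mu_k)$ onto $L^p(Z)$ and of $L^q(d\mu_k)$ onto
$L^q(Z)$. Under $U$, dilations become translations in $t$.

Let $H$ be the Fourier multiplier on $\R$ with symbol $e^{-(q-p)\omega^2/4}$,
that is, the convolution with $(\pi(q-p))^{-1/2}e^{-t^2/(q-p)}$. Define
\[
Sf=Hf_0+z\varepsilon Hf_1,\qquad \Phi_\infty(t,\varepsilon)=\pi^{-1/(2p)}e^{-t^2/p}.
\]

\begin{lemma}\label{lem-conv}
There are constants $b_k>0$ such that the operators $S_k=b_kU'\cF_kU^{-1}$
satisfy $\|S_k-S\|_{p\to q}\to0$ as $k\to\infty$. Moreover,
$U\Phi\to\Phi_\infty$ in $L^p(Z)$.
\end{lemma}

\begin{proof}
The kernel of $U'\cF_kU^{-1}$ is a positive multiple of
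$|xy|^{N/q}E_k(x,-iy)$. It depends only on $t-t'$ and $\varepsilon\varepsilon'$.
For large $k$ we have $N/q<k$, and then it decays exponentially as
$|t-t'|\to\infty$. We use Weber's integral \cite[\S13.24]{Wat44}
\[
\int_0^\infty s^{w-1}j_\nu(s)\,ds=2^{w-1}\Gamma(\nu+1)\,
\frac{\Gamma(w/2)}{\Gamma(\nu+1-w/2)},\qquad 0<\Re w<\nu+\frac12.
\]
Put $n_q=N/(2q)$, $n_p=N/(2p)$, and $\tau=\omega\sqrt N/2$. Weber's integral
shows that, for a suitable $b_k$, we have $S_kf=M_0f_0-i\varepsilon M_1f_1$,
where $M_j$ is the Fourier multiplier with symbol
\[
m_j(\omega)=\frac{\Gamma(n_p)}{\Gamma(n_q)}\,(n_pn_q)^{-i\tau}\,
\frac{\Gamma(n_q+j/2+i\tau)}{\Gamma(n_p+j/2-i\tau)},\qquad j=0,1.
\]
By Stirling's formula, $\Gamma(n+\zeta)\sim\Gamma(n)n^\zeta e^{\zeta^2/(2n)}$
for $\zeta=O(\sqrt n)$. Since $n_q/n_p=\theta$, for each $\omega$ we get
\begin{equation}\label{m-lim}
m_j(\omega)\to\theta^{j/2}e^{-(q-p)\omega^2/4},\qquad k\to\infty.
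\end{equation}

Next, the quantity
\[
\frac{|\Gamma(b+i\tau)|^2}{\Gamma(b)^2}=
\prod_{l\ge0}\Bigl(1+\frac{\tau^2}{(b+l)^2}\Bigr)^{-1}
\]
is nondecreasing in $b>0$. With $n=\lfloor n_p-n_q\rfloor$, it follows that
\[
\frac{|m_j(\omega)|^2}{m_j(0)^2}\le
\prod_{l=0}^{n-1}\Bigl(1+\frac{\tau^2}{(n_q+j/2+l)^2}\Bigr)^{-1}
\le\Bigl(1+\frac{\omega^2}{4N}\Bigr)^{-n}
\le\Bigl(1+\frac{n\omega^2}{4N}\Bigr)^{-1}.
\]
As $n/N$ has a positive limit, $|m_j(\omega)|\le C(1+|\omega|)^{-1}$ for all
large $k$. So \eqref{m-lim} holds in $L^\varrho(\R)$, where
$1/\varrho=1/p-1/q<1$. By the classical Hausdorff--Young inequality, applied
twice, a multiplier $m$ acts from $L^p$ to $L^q$ with norm at most
$C\|m\|_\varrho$. This proves the first claim.

The function $(U\Phi)^p$ is the probability density proportional to
$\exp(\sqrt N\,t-\frac N2e^{2t/\sqrt N})$. By Stirling's formula it converges
pointwise to the probability density $\pi^{-1/2}e^{-t^2}$. Pointwise
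convergence and equality of norms give the second claim.
\end{proof}

The next inequality is Beckner's \cite[Lemma~1]{Bec75}. We go through his
argument because we need the cases of equality. Here $|\cdot|_s$ is the norm in
$L^s(\{\pm1\})$.

\begin{lemma}\label{lem-two}
If $a,b\in\C$ and $b\ne0$, then $|a+zb\varepsilon|_q<|a+b\varepsilon|_p$.
\end{lemma}

\begin{proof}
First let $a$ and $b\ne0$ be real. We claim that
\begin{equation}\label{real}
|a+b\varepsilon|_p^2>a^2+\theta b^2,\qquad |a+b\varepsilon|_q^2<a^2+b^2/\theta.
\end{equation}
Both are clear for $a=0$. For $0<|b|\le a=1$, the even binomial coefficients
of $(1+b)^p$ are positive, so
\[
|1+b\varepsilon|_p^p\ge1+\tfrac p2\theta b^2>(1+\theta b^2)^{p/2}.
\]
Interchanging $a$ and $b$ covers the case $|b|>|a|>0$. For the second
inequality with $ab\ne0$, write $|a+b\varepsilon|_q=aa'+bb'$, where $a'$, $b'$
are real, $|a'+b'\varepsilon|_p=1$, and $b'\ne0$. Then apply the
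Cauchy--Schwarz inequality and the first inequality.

In the lemma, the case $a=0$ is clear. Let $a=1$ and $b=b_1+ib_2$. By
Minkowski's inequality for the exponents $q/2>1$ and $p/2<1$, and by
\eqref{real},
\[
|1+zb\varepsilon|_q^2\le|1+\sqrt\theta\,b_2\varepsilon|_q^2+\theta b_1^2
\le1+b_2^2+\theta b_1^2\le|1+b_1\varepsilon|_p^2+b_2^2\le|1+b\varepsilon|_p^2.
\]
At least one of the two middle inequalities is strict.
\end{proof}

\begin{lemma}\label{lem-lim}
We have $\|S\|_{p\to q}=\|S\Phi_\infty\|_q$. If $\|f_n\|_p=1$ and
$\|Sf_n\|_q\to\|S\|_{p\to q}$, then, after translations in $t$ and
multiplications by unimodular constants, a subsequence of $f_n$ converges to
$\Phi_\infty$ in $L^p(Z)$.
\end{lemma}

\begin{proof}
We use the sharp Young inequality with its cases of equality
\cite{Bec75,BraLie76}. Let $1<r<\infty$ and $1/p+1/r=1+1/q$. Among nonzero
$f,g\ge0$ on $\R$, the quotient $\|f*g\|_q/(\|f\|_p\|g\|_r)$ is maximal exactly
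when
\[
f=C_1e^{-cp'(t-t_1)^2},\qquad g=C_2e^{-cr'(t-t_2)^2},\qquad c>0.
\]
Here $r=q/2$. Take $g=e^{-t^2/(q-p)}$. Since $q-p=p(q-2)$, we get $cp'=1/p$.
The kernel of $H$ is positive, so the extremal functions of
$H\colon L^p\to L^q$ are exactly the complex multiples of translates of
$e^{-t^2/p}$.

By Lemma~\ref{lem-two} and Minkowski's inequality,
\[
\|Sf\|_q\le\bigl\||Hf_0+\varepsilon Hf_1|_p\bigr\|_q
\le\bigl\|H\bigl(|f_0+\varepsilon f_1|_p\bigr)\bigr\|_q
\le\|H\|_{p\to q}\|f\|_p.
\]
Equality in the first step forces $Hf_1=0$, that is, $f_1=0$. Hence the
extremal functions of $S$ are the multiples of translates of $\Phi_\infty$.

For compactness we follow the method of \cite{Lie83}. Put
$\mathcal J(v)=|v|^{q-2}v/\|v\|_q^{q-1}$, a unit vector in $L^p$, and
\[
h_n=S^*\mathcal J(Sf_n),\qquad \tilde f_n=\mathcal J(h_n).
\]
Then $\int f_n\bar h_n=\|Sf_n\|_q\to\|S\|$ and $\|h_n\|_q\le\|S\|$. So
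$\|h_n\|_q\to\|S\|$ and $\|f_n+\tilde f_n\|_p\to2$. By uniform convexity,
$\|f_n-\tilde f_n\|_p\to0$.

The kernel of $S$ belongs to $L^1\cap L^q$. Thus $\|h_n\|_p$ is bounded, and
$\|h_n\|_q^q\le\|h_n\|_\infty^{q-p}\|h_n\|_p^p$ shows that
$\|h_n\|_\infty\ge c>0$. Translate so that
$\max_\varepsilon|h_n(0,\varepsilon)|\ge c/2$, and pass to a subsequence along
which $\mathcal J(Sf_n)$ converges weakly. Then $h_n$ converges pointwise to a
nonzero continuous function. Hence $\tilde f_n$ converges pointwise, and so
weakly, to some $f\ne0$. Consequently, $S\tilde f_n\to Sf$ pointwise.

Let $m=\|f\|_p^p\in(0,1]$. Applying the Brezis--Lieb lemma \cite{BreLie83} to
$\tilde f_n$ and to $S\tilde f_n$, we get $\|\tilde f_n-f\|_p^p\to1-m$ and
\[
1\le m^{q/p}+(1-m)^{q/p}.
\]
Thus $m=1$, the convergence is strong, and $f$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Let $d=1$. We first check that the conditions of Theorem~\ref{thm-5} hold with
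one constant $K=K(p)$ for all large $k$.

By Lemmas~\ref{lem-T}, \ref{lem-conv}, and \ref{lem-lim},
\[
\|T\|_{p\to q}=\frac{\|S_k\|_{p\to q}}{\|S_kU\Phi\|_q}\to1,\qquad k\to\infty,
\]
which gives condition~1). Under $\gamma$, the variable $x^2$ has the $\chi^2$
distribution with parameter $N$. So each moment of the orthonormal polynomials
$1$, $x/\sqrt N$, $h$ is bounded uniformly in $N\ge1$, which gives
condition~2). If $u\in\cN$ is orthogonal to $h$, then $C=0$ in \eqref{u-par}
and $\E|u|^2\le N(\xi^2+\eta^2)$. By \eqref{quartic},
\[
\cP(u)\ge\frac{2-p}{6p^2q}\,kN(\xi^2+\eta^2)^2
\ge\frac{2-p}{6p^2q}\,\frac kN\,(\E|u|^2)^2.
\]
Since $k/N\ge1/3$ for $k\ge1$, condition~3) follows.

Hence there is $\delta=\delta(p)>0$ such that \eqref{HY+} holds, with a
constant independent of $k$, for all large $k$ and all $F$ with
$\dist(F)<\delta$. As $\dist(F)\le1$, it remains to find $c>0$ such that, for
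all large $k$,
\[
\|\cF_k(F)\|_{q,d\mu_k}\le(1-c)A_p^N\|F\|_{p,d\mu_k}\quad\text{whenever}\quad
\dist(F)\ge\delta.
\]
Suppose there is no such $c$. Then there are $k_n\to\infty$ and unit vectors
$F_n\in L^p(d\mu_{k_n})$ with $\dist(F_n)\ge\delta$ and
\[
\|S_{k_n}UF_n\|_q\ge(1-1/n)\|S_{k_n}U\Phi\|_q.
\]
By Lemmas~\ref{lem-conv} and \ref{lem-lim}, $\|SUF_n\|_q\to\|S\|_{p\to q}$.
Hence, after dilations and multiplications by constants, a subsequence of
$UF_n$ converges to $\Phi_\infty$. Since also $U\Phi\to\Phi_\infty$, we get
$\dist(F_n)\to0$ along this subsequence, a contradiction. This proves
\eqref{HY+}, and with it the theorem for $d=1$.

For $d\ge2$ we argue by induction. Write $x=(x_1,x')$ and $N=N_1+N'$, where
$N_1=2k_1+1$. Let $F^{(1)}(y_1,x')$ be the Dunkl transform of $F$ in the first
variable. The induction hypothesis, Minkowski's inequality, and the case $d=1$
give
\[
\|\cF_k(F)\|_{q,d\mu_k}\le A_p^{N'}\bigl\|\|F^{(1)}\|_{L^p_{x'}}\bigr\|_{L^q_{y_1}}
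\le A_p^{N'}\bigl\|\|F^{(1)}\|_{L^q_{y_1}}\bigr\|_{L^p_{x'}}
\le A_p^N\|F\|_{p,d\mu_k}.
\]
Equality in the last step forces $F=C(x')e^{-c(x')x_1^2}$. Equality in the
middle step forces $|F^{(1)}|$ to be a product of a function of $y_1$ and a
function of $x'$. So $c(x')$ is constant where $C(x')\ne0$. Then $C$ is
extremal in dimension $d-1$, and the induction hypothesis identifies it.
Conversely, products of one-dimensional Gaussians give equality.
\end{proof}

\section{Uncertainty principle for $\cF_k$ transform}\label{unc-sec}

The R\'enyi entropy of order $s\ne1$ of a probability density $\rho$ is
\[
\mathcal H_s(\rho)=\frac1{1-s}\ln\int_{\R^d}\rho^s\,d\mu_k.
\]

\begin{corollary}
Let $G=\Z_2^d$ and $k_1,\dots,k_d\ge k_0(p)$. If $\|F\|_{2,d\mu_k}=1$, then
\[
\mathcal H_{p/2}(|F|^2)+\mathcal H_{q/2}(|\cF_k(F)|^2)\ge
\frac{pN}{2-p}\Bigl(\frac{\ln q}q-\frac{\ln p}p\Bigr),
\]
provided that the first term is finite. Moreover, if $1/r=1/p-1/2$, then for
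all positive weights $v$, $w$ the Pitt-type inequality
\[
\|v\cF_k(F)\|_{2,d\mu_k}\le A_p^N\,\|v\|_{r,d\mu_k}\|w^{-1}\|_{r,d\mu_k}\,
\|wF\|_{2,d\mu_k}
\]
holds. Both constants are sharp.
\end{corollary}

\begin{proof}
Since $q/(q-2)=p/(2-p)$, the sum of the entropies equals
\[
\frac{2p}{2-p}\,\ln\frac{\|F\|_{p,d\mu_k}}{\|\cF_k(F)\|_{q,d\mu_k}},
\]
and Theorem~\ref{thm-1} gives the first inequality. For the second, note that
$1/r=1/2-1/q$ and apply H\"older's inequality on both sides of \eqref{HY}.
Equality holds for Gaussian $F$, with $v=|\cF_k(F)|^{q/2-1}$ and
$w=|F|^{p/2-1}$.
\end{proof}

\section{Final remarks}\label{last}

By Beckner's theorem and the last part of the proof of Theorem~\ref{thm-1},
inequality \eqref{HY} remains true for $\Z_2^d$ if some of the $k_j$ are zero
and the others are at least $k_0(p)$.

Formula \eqref{quartic} is linear in the coefficients $k(\alpha)$ of the sum
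and vanishes for $k\equiv0$. In that case all directions in $\cN$ come from
symmetries of the Fourier transform. For $k>0$ they are still invisible to the
second variation, but they no longer consist of extremal functions. This
explains the exponent $4$ in \eqref{HY+}, as opposed to the exponent $2$ in
\cite{Chr14}. A similar degeneracy occurs for some Sobolev inequalities
\cite{Fra22}.

Three questions are left open. The first is \eqref{HY} on the line for
$0<k<k_0(p)$. The second is \eqref{HY} far from the Gaussians for irreducible
root systems of rank at least two. The third is the sharp uncertainty principle
for the Shannon entropy. It would follow by letting $p\to2$, but our proof does
not show that $k_0(p)$ stays bounded in this limit. Theorems~\ref{thm-1} and
\ref{thm-2} support the following

\begin{conj}
Inequality \eqref{HY} holds for every root system, every $k\ge0$, and every
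$1<p<2$.
\end{conj}

\end{document}
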